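\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Higher non-commutative widths and Gopakumar-Vafa invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{Z}_{\ge 0}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\zZ}{\mathcal{Z}}
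\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\cwid}{cwid}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
We show that the largest quotient of the contraction algebra of a
flopping curve which embeds into $k\times k$ matrices over a
commutative ring has dimension $\sum_{j\le k}j^2n_j$, where the $n_j$ are
the genus zero Gopakumar-Vafa invariants. This interpolates between
Toda's two width formulas. We also compute the lengths of all the moduli
schemes of modules over the contraction algebra. Both results
extend to arbitrary crepant partial resolutions of compound Du Val
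singularities.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Result}
Let $C\cong\mathbb{P}^1$ be a curve in a smooth complex 3-fold $X$,
and suppose that it is the exceptional locus of a flopping contraction.
We write $A$ for its Donovan-Wemyss contraction algebra~\cite{DW},
and $n_j$ for Katz's genus zero Gopakumar-Vafa (GV)
invariant of class $j[C]$~\cite{Katz}.
If $l$ is the generic multiplicity of the exceptional fiber,
then $n_j>0$ for $j\le l$ and $n_j=0$ for $j>l$.
Toda~\cite[Theorem~1.1]{Toda} proved that
\begin{align}\label{eq:toda}
\dim A^{\rm ab}=n_1, \qquad \dim A=\sum_{j=1}^{l}j^2n_j.
\end{align}
These dimensions are called the commutative and the
non-commutative width of $C$.

The second formula has since been extended to reducible
curves~\cite{Toda2,NW} and to finite dimensional Jacobi algebras~\cite{Dav}.
Hua-Toda~\cite{HT} showed that $A$ deforms to $\prod_jM_j(\CC)^{n_j}$,
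and recovered each $n_j$ from the Behrend weighted Euler characteristics
of the non-commutative Hilbert schemes of $A$.
Recently Karmazyn-Pan~\cite{KP} and Bi~\cite{Bi} proved that the center
of $A$ has dimension $\sum_jn_j$, and deduced that $A$ has no
other semisimple deformation. Bi also treats reducible curves
in smooth 3-folds.

In this paper we show that the formulas (\ref{eq:toda}) are the
two ends of one series of formulas. For $k\ge1$, let $I_k\subset A$
be the intersection of the kernels of all the homomorphisms
$A\to M_k(\Lambda)$, where $\Lambda$ runs over the commutative $\CC$-algebras.
Let $\Rep_k(A)$ be the affine scheme parameterizing
these homomorphisms. We set
\begin{align*}
\wid_k(C)=\dim A/I_k, \qquad
\cwid_k(C)=\dim \oO(\Rep_k(A))^{\GL_k}.
\end{align*}
Thus $A/I_k$ is the largest quotient of $A$ which embeds into
$k\times k$ matrices over a commutative $\CC$-algebra.
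The number $\cwid_k(C)$ is the length of the coarse moduli scheme of
$k$-dimensional $A$-modules, which has a single point.
For $k=1$, both numbers are equal to $\dim A^{\rm ab}$.

\begin{thm}\label{thm:main}
For every $k\ge1$ we have
\begin{align*}
\wid_k(C)=\sum_{j=1}^{k}j^2n_j.
\end{align*}
Moreover
\begin{align*}
1+\sum_{k\ge1}\cwid_k(C)q^k=\prod_{j=1}^{l}(1-q^j)^{-n_j}.
\end{align*}
\end{thm}

So $A$ has an intrinsic filtration by ideals
$A=I_0\supset I_1\supset\cdots\supset I_l=0$ with
$\dim I_{k-1}/I_k=k^2n_k$, which accounts for Toda's formula term by term.
Also $l$ is the smallest $k$ for which $A$ embeds into $k\times k$ matrices
over a commutative $\CC$-algebra.

We will not need $X$ to be smooth, $C$ to be irreducible, or
the contraction to be small.
If $C$ has $r$ components, then the widths and the GV invariants
are indexed by $\NN^r$, and they can be infinite
(see Definitions~\ref{def:wid} and~\ref{def:GV}).
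We order $\NN^r$ componentwise, and write $|\beta|=\sum_v\beta_v$.

\begin{thm}\label{thm:general}
Let $f\colon X\to Y$ be a projective crepant partial resolution of a complete
local compound Du Val (cDV) singularity. For every $d\in\NN^r$ we have
\begin{align*}
\wid_d(C)=\sum_{0<\beta\le d}|\beta|^2n_\beta
\quad\text{in }\NN\cup\{\infty\}.
\end{align*}
If this number is finite, then $\cwid_d(C)$ is the coefficient of $q^d$ in
$\prod_{0<\beta\le d}(1-q^\beta)^{-n_\beta}$.
\end{thm}

Theorem~\ref{thm:main} follows by completing at the image of $C$.
The proof also gives a basis of $A$, and identifies the ideals $I_d$.

\begin{thm}\label{thm:basis}
Suppose that the singularity of $Y$ is isolated. Then there are
$x,y\in A$, a basis $z_1,\dots,z_n$ of the center of $A$, and labels
$\beta(i)\in\NN^r\setminus\{0\}$, with each $\beta$ occurring $n_\beta$
times, such that
\begin{align}\label{eq:basis}
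z_iy^jx^k, \qquad 1\le i\le n,\quad 0\le j,k<|\beta(i)|
\end{align}
is a basis of $A$. The ideal $I_d$ is the annihilator of
$\{z_i:\beta(i)\le d\}$.
\end{thm}

The formulas are evident for the semisimple deformation of $A$,
but there is no formal reason for $\wid_d$ or $\cwid_d$ to be constant
in a flat family of algebras. Our argument runs as follows.
Two divisors transverse to $C$ give the elements $x$ and $y$.
Using equivariant Schubert classes, we construct the $z_i$ so that every element
of $A$ satisfies an equation of degree $|\beta(i)|$, with central
coefficients and leading coefficient $z_i$. This gives the basis (\ref{eq:basis}).
We then compute the dimension $\sum|\beta|^3n_\beta$ of a space of
operators on $A$ built from $x$. Together with the Cayley-Hamilton theorem,
this bounds $\wid_d$ from above.
The opposite bound, and the formula for $\cwid_d$, come from a monomial basis of the
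coordinate rings of the moduli schemes.

The deformation of $f$ that we use goes back to~\cite{BKL}, and is
the one behind~\cite{Toda,HT}. The idea of studying the
contraction algebra over the Cartan subalgebra is taken from~\cite{Kar,KP,Bi}.
Our use of sheaves without cohomology is close to that of Bodzenta-Bondal~\cite{BB}.

\subsection{Examples and a Remark}
\begin{exam}
If $l=1$, then $A=\CC[t]/(t^{n_1})$. Theorem~\ref{thm:main} gives
$\cwid_k(C)=\binom{n_1+k-1}{k}$, the length of the $k$-th symmetric
product of $\Spec A$.
For Laufer's flop we have $A=\CC\langle a,b\rangle/(ab+ba,a^2-b^3)$ and
$(n_1,n_2)=(5,1)$ (cf.~\cite{DW,Toda}). So this nine dimensional algebra embeds into
$2\times2$ matrices over a commutative ring, and $\cwid_2(C)=16$.
\end{exam}

\begin{exam}
If $X$ is smooth and $l=6$, then $(n_1,\dots,n_6)=(6,6,4,3,2,1)$
by~\cite{BW,KP}. The widths $\wid_1(C),\dots,\wid_6(C)$ are therefore
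\begin{align*}
6,\quad 30,\quad 66,\quad 114,\quad 164,\quad 200.
\end{align*}
\end{exam}

\begin{rmk}
The numbers $\wid_k$ can also be defined for rational curves which are not contractible.
Our proof uses the contraction throughout, and we make no claim about such curves.
\end{rmk}

\section{Preliminary}
\subsection{3-fold crepant contractions}
Let $R$ be a complete local cDV singularity over $\CC$, and let
\begin{align*}
f\colon X\to Y=\Spec R
\end{align*}
be a projective crepant birational morphism from a normal scheme,
which is not an isomorphism.
The reduced closed fiber $C$ is a union of smooth rational curves $C_1,\dots,C_r$.
We speak of the \emph{isolated case} if the singularity of $Y$ is isolated.
Then $f$ is a flopping contraction with exceptional locus $C$, and $X$ has at worst isolated cDV
singularities~\cite{Reid}.

Let $\lL$ be the line bundle of degree one on each $C_v$. It is ample and globally generated, and two
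general sections have no common zero. A set of generators of
the $R$-module $H^0(\lL)$ gives an exact sequence
\begin{align}\label{eq:N}
0\to\nN\to\oO_X^{\oplus m+1}\to\lL\to0.
\end{align}
Here $\nN$ has rank $m$, $H^1(\nN)=0$, and $\nN^\vee$ is globally generated.
We have $H^1(\oO_X)=0$, and $H^i$ vanishes on quasi-coherent sheaves for $i\ge2$. Hence
\begin{align}\label{eq:van}
H^1(\gG)=H^1(\gG\otimes\nN)=0\quad\text{if $\gG$ is globally generated.}
\end{align}
By Van den Bergh~\cite[Section~3.5]{VdB}, a vector bundle with vanishing $H^1$ and globally
generated dual is determined by its rank and determinant.
The bundle $\nN$ is the sum of a trivial bundle and of indecomposable bundles
$\nN_1,\dots,\nN_r$, where $\nN_v^\vee$ has degree one on $C_v$ and degree zero on the
other components. Moreover $\oO_X\oplus\nN$ is a tilting bundle.

\subsection{Contraction algebras}\label{subsec:A}
The contraction algebra $A$ is the quotient of $\End(\nN)$ by the ideal of
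morphisms which factor through a trivial bundle~\cite{DW,DW2}.
The summands $\nN_v$ give idempotents $e_v\in A$ with sum $1$, and
$A/\mathrm{rad}\,A=\prod_v\CC e_v$.

In the isolated case $A$ is finite dimensional and symmetric, since it is
an endomorphism algebra in the stable category of Cohen-Macaulay $R$-modules,
whose Serre functor is the identity (cf.~\cite[Section~7]{BIKR}).
We then fix a linear form $\langle-\rangle\colon A\to\CC$ such that
the pairing $\langle ab\rangle$ is symmetric and non-degenerate.

Let $\cC$ be the category of coherent sheaves $\fF$ on $X$ with $H^0(\fF)=H^1(\fF)=0$.
Let $\nN_0\subset\nN$ be the subsheaf generated by the global sections,
and set $\eE=\nN/\nN_0$. Note that
\begin{align}\label{eq:EN}
\Hom(\eE,\fF)=\Hom(\nN,\fF)\quad\text{if }H^0(\fF)=0.
\end{align}
The following lemma is essentially known (cf.~\cite{DW,BB}).

\begin{lem}\label{lem:E}
We have $\eE\in\cC$ and $\End(\eE)=A$. For $\fF\in\cC$ there are functorial
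$R$-linear isomorphisms
\begin{align*}
\Hom(\eE,\fF)\cong H^0(\fF\otimes\lL)\cong H^1(\fF\otimes\nN).
\end{align*}
Moreover $A\cong H^1(\nN\otimes\nN)$ as an $R$-module.
\end{lem}
\begin{proof}
The inclusion $\nN_0\subset\nN$ induces an isomorphism on cohomology, so $\eE\in\cC$.
By (\ref{eq:van}) and (\ref{eq:EN}), the natural map $\End(\nN)\to\End(\eE)$ is
surjective with kernel $\Hom(\nN,\nN_0)$.
Generators of $H^0(\nN)$ give a surjection from a trivial bundle to $\nN_0$,
whose kernel $\kK$ has $H^1(\kK)=0$. Then $H^1(\nN^\vee\otimes\kK)=0$, so
every morphism $\nN\to\nN_0$ lifts to this trivial bundle. Hence $\End(\eE)=A$.

Tensor $\fF$ with the dual of (\ref{eq:N}), with the Koszul sequence
$0\to\lL^{-1}\to\oO_X^{\oplus2}\to\lL\to0$, and with (\ref{eq:N}). This gives
\begin{align*}
H^0(\fF\otimes\nN^\vee)\cong H^1(\fF\otimes\lL^{-1})
\cong H^0(\fF\otimes\lL)\cong H^1(\fF\otimes\nN).
\end{align*}
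For the last claim take $\fF=\eE$, and use $H^1(\nN_0\otimes\nN)=0$.
\end{proof}

\begin{defi}\label{def:wid}
A \emph{representation of dimension $d\in\NN^r$} is a $\CC$-algebra homomorphism
$\rho\colon A\to M_{|d|}(\Lambda)$, with $\Lambda$ commutative,
which kills a power of the maximal ideal of $R$, and for which $\rho(e_v)$ has constant rank $d_v$.
Let $I_d$ be the intersection of the kernels of all such $\rho$, and set
\begin{align*}
\wid_d(C)=\dim A/I_d.
\end{align*}
If this is finite, then these representations are parameterized by an
affine scheme $\Rep_d(A)$ of finite type, and we set
\begin{align*}
Q_d=\oO(\Rep_d(A))^{\GL_{|d|}},\qquad \cwid_d(C)=\dim Q_d.
\end{align*}
\end{defi}
We have $I_0=A$ and $Q_0=\CC$. Since we can add one dimensional representations,
$I_d\subset I_{d'}$ for $d'\le d$.

\subsection{Genus zero Gopakumar-Vafa invariants}\label{subsec:GV}
We recall the theory of simultaneous resolutions from~\cite{Reid,Pin,KM,Slo}.
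For a general $t$ in the maximal ideal of $R$, the surface $Y_0=\{t=0\}$ is Du Val,
and its preimage $X_0$ is a normal surface dominated by the minimal resolution of $Y_0$.
Let $\Phi$ be the corresponding ADE root system, regarded as a set of linear forms on the
Cartan subalgebra $\fh$. The curves $C_v$ correspond to $r$ of the simple roots.
The reflections in the other simple roots generate a subgroup $W_0$ of the Weyl group $W$.
For a positive root $\alpha\in\Phi^+$, let $\overline\alpha\in\NN^r$ be the vector of
its coefficients at $C_1,\dots,C_r$. We set
\begin{align*}
\Theta=\{\alpha\in\Phi^+:\overline\alpha\ne0\},\qquad
\delta_\beta=\prod_{\alpha\in\Theta,\ \overline\alpha=\beta}\alpha,\qquad
\delta=\prod_{\alpha\in\Theta}\alpha.
\end{align*}
These products are $W_0$-invariant. We also set
\begin{align*}
P=\CC[[\fh]][[t]],\qquad S=P^{W_0}=\CC[[s_1,\dots,s_{\dim\fh},t]],\qquad P_\alpha=P/(\alpha),
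\end{align*}
where the $s_i$ are basic invariants of $W_0$. A subscript $P$ denotes the base change along the
finite free extension $S\subset P$.

The semiuniversal deformation of $X_0$ has base $\fh/W_0$. Extending it trivially in the variable $t$, we obtain a
small projective morphism of normal Gorenstein schemes, both flat over $S$,
\begin{align*}
g\colon\xX\to\yY=\Spec\rR,\qquad
\rR=S[[u_1,u_2,u_3]]/(u_1^2-\varphi(u_2,u_3)).
\end{align*}
The morphism $f$ is obtained from $g$ by a substitution $s_i=\mu_i(t)\in t\CC[[t]]$.
Let $T\subset S$ be the power series ring in the elements $s_i-\mu_i(t)$.
Then $S=T[[t]]$, and $f$ is the fiber of $g$ over the closed point of $\Spec T$.

\begin{defi}\label{def:GV}
For $\beta\ne0$ we set $n_\beta=\ord_t\delta_\beta(\mu(t))\in\NN\cup\{\infty\}$.
\end{defi}

For a flopping contraction of a smooth 3-fold, this is the number of
$(-1,-1)$-curves of class $\beta$ in a general deformation, so it is the
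genus zero GV invariant (cf.~\cite[Section~2]{BKL}, \cite{Katz}, \cite[Section~3]{NW}, \cite{KP}).
The isolated case is the case where the arc $\mu$ does not lie in the image
of any root hyperplane. Then all the $n_\beta$ are finite.

We will use the following standard properties of $g$.
Let $U\subset\yY$ be the complement of the singular points of the fibers over $\Spec S$.
Then $\yY\setminus U$ is finite over $S$, and $g$ is an isomorphism over $U$ and over $\{\delta\ne0\}$.
The scheme $\xX_P$ is dominated by the simultaneous minimal resolution $\widetilde\xX$ of $\yY_P$.
The bundles $\lL$, $\nN$, $\nN_v$ and the sequence (\ref{eq:N}) extend to $\xX$,
and (\ref{eq:van}) and Lemma~\ref{lem:E} hold there with the same proofs.
We write $B$ for the contraction algebra of $g$. It is finite over $S$, and
$B\otimes_T\CC=A$, because $H^1$ vanishes for $\nN$, $\nN^\vee$ and $\nN^\vee\otimes\nN$.

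Finally we recall the local structure. Let $\fp\subset P$ be a prime ideal generated by roots,
and let $P'$ be the completed strict henselization of $P_\fp$.
The singular points of the fiber of $\yY_P$ over $\fp$ correspond to the irreducible components
of the root system $\Phi\cap\fp$. For a component of type $A_k$ with chain of simple roots
$\gamma_1,\dots,\gamma_k\in\Phi^+$, the completed strict henselization of $\yY_P$ at this point is
\begin{align}\label{eq:local}
P'[[u,u',w]]/(uu'-w_0\cdots w_k),\qquad w_i=w+\gamma_1+\cdots+\gamma_i.
\end{align}
Over it, $\widetilde\xX$ is the standard simultaneous resolution. The exceptional fiber is a chain
of curves $C_{\gamma_1},\dots,C_{\gamma_k}$, and $\nN_v^\vee$ has degree $\overline\gamma_v$ on $C_\gamma$.
We only need $k=1,2$.

\section{Proof of Theorems~\ref{thm:general} and~\ref{thm:basis}}
We assume that we are in the isolated case until Subsection~\ref{subsec:non}, and set $n=\sum_\beta n_\beta$.

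\subsection{Flatness}\label{subsec:flat}
Let $\vV$ be a coherent sheaf on $\xX$ which is flat over $T$.
Then $H^1(\xX,\vV)$ is a finite $S$-module supported on $\{\delta=0\}$.
By Weierstrass preparation, $S/(\delta_\beta)$ is free of rank $n_\beta$ over $T$.
So $H^1(\xX,\vV)$ is finite over $T$. If it has length $c_\beta$ at every generic point of
$\{\delta_\beta=0\}$, then its rank is $\sum c_\beta n_\beta$.
These lengths can be computed over $P$, since $S\to P$ is unramified at $(\alpha)$ for $\alpha\in\Theta$.

The scheme $\xX$ is covered by two affine open sets, and the \v{C}ech complex of $\vV$
consists of two flat $T$-modules. Hence $H^1(\xX,\vV)\otimes_T\CC=H^1(X,\vV|_X)$, and the restriction map
\begin{align}\label{eq:res}
H^0(\xX,\vV)\to H^0(X,\vV|_X)
\end{align}
has cokernel $\Tor_1^T(H^1(\xX,\vV),\CC)$. Therefore $H^1(\xX,\vV)$ is free over $T$ if and only if
(\ref{eq:res}) is surjective.

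For $\alpha\in\Theta$, let $B_\alpha$ be the localization of $B_P$ at $(\alpha)$.

\begin{lem}\label{lem:flat}
The algebra $B_\alpha$ is central simple of degree $|\overline\alpha|$ over the
fraction field of $P_\alpha$, and $e_v$ has rank $\overline\alpha_v$ in it.
The $T$-module $B$ is free, and
\begin{align*}
\dim A=\sum_\beta|\beta|^2n_\beta,\qquad
h^1(X,\nN^\vee\otimes\nN\otimes\nN)=\sum_\beta|\beta|^2(m-|\beta|)n_\beta.
\end{align*}
\end{lem}
\begin{proof}
For $\fp=(\alpha)$, the model (\ref{eq:local}) is an ordinary double point, resolved by a $(-1,-1)$-curve.
There $\nN_v$ is the sum of $\oO(-1)^{\oplus\overline\alpha_v}$ and a trivial bundle, by Van den Bergh's
classification. The contraction algebra of a $(-1,-1)$-curve is the residue field, which gives the first claim.
Set $j=|\overline\alpha|$. Since $h^1(\oO(-2))=1$ and $h^1(\oO(i))=0$ for $i\ge-1$, the modules
$H^1(\xX,\vV)$ for
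\begin{align*}
\vV=\nN\otimes\nN,\qquad \vV=\nN^\vee\otimes\nN\otimes\nN
\end{align*}
have lengths $j^2$ and $j^2(m-j)$ at $(\alpha)$. The first module is $B$, by Lemma~\ref{lem:E}.
It remains to show that (\ref{eq:res}) is surjective for these two bundles.

Let $\sigma$ be the involution $u_1\mapsto-u_1$ of $\yY$ over $S$.
By~\cite[Proposition~4.3.1]{VdB} we have $\sigma^*g_*\nN\cong g_*\nN^\vee$.
Regarding $U$ as an open subset of $\xX$, we obtain $\sigma^*(\vV|_U)\cong\vV^\vee|_U$.
The complements of $U$ in $\xX$ and of $U\cap X$ in $X$ have codimension at least two.
So $\sigma$ identifies the maps (\ref{eq:res}) for $\vV$ and for $\vV^\vee$.
The latter is surjective, as $H^1(\xX,\vV^\vee)=0$ by (\ref{eq:van}).
\end{proof}

It follows that $B_P$ is a Cohen-Macaulay $P$-module of codimension one. In particular
$B_P\subset\prod_{\alpha\in\Theta}B_\alpha$.
If $K$ is an algebraic closure of the fraction field of $T$, then
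\begin{align}\label{eq:generic}
B\otimes_TK\cong\prod_\beta M_{|\beta|}(K)^{n_\beta},
\end{align}
where $e_v$ has rank $\beta_v$ on the blocks indexed by $\beta$.

\subsection{Two commutative subalgebras}
\begin{prop}\label{prop:xy}
There are $x,y\in A$, with $x$ commuting with every $e_v$, such that the following hold.
\begin{enumerate}
\item[(i)] The elements $y^jx^k$ generate $A$ as an $R$-module.
\item[(ii)] The subspace $F\subset\End_\CC(A)$ spanned by the operators $a\mapsto bax^k$,
for $b\in A$ and $k\ge0$, has dimension $\sum_\beta|\beta|^3n_\beta$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $D,D'$ be the divisors of two general sections of $\lL$. They are disjoint and finite over $Y$,
and we write $D=\Spec H$, $D'=\Spec H'$.
The divisor $D$ meets each $C_v$ transversally at one point, where $X_0$ is smooth. So $D\cap X_0$ is a smooth
curve, and the quotient of $H$ by the maximal ideal of $R$ is a product of $r$ algebras
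of the form $\CC[\epsilon]/(\epsilon^k)$. Such a product is generated by one element. By Nakayama's lemma
$H=R[x_0]$ for some $x_0$, and likewise $H'=R[y_0]$.

Let $\fF\in\cC$. The kernel of $\fF\to\fF(D)$ is supported on the affine scheme $D$ and has no sections, so it is zero.
After trivializing $\lL|_D$, we have an exact sequence
\begin{align}\label{eq:D}
0\to\fF\to\fF\otimes\lL\to\fF|_D\to0.
\end{align}
By Lemma~\ref{lem:E}, the functor $\Hom(\eE,-)$ on $\cC$ is therefore isomorphic to
$\fF\mapsto H^0(\fF|_D)$, on which $H$ acts. The Yoneda lemma gives an $R$-algebra map $\phi\colon H\to A$.
On $H^0(\eE|_D)\cong A$, the algebra $H$ acts by right multiplication through $\phi$,
and $\End(\eE)=A$ acts by left multiplication.

We now give a second description of $\eE$. Define $\eE'$ by the exact sequence
\begin{align*}
0\to\eE'\to f^*H'\to\oO_{D'}\to0.
\end{align*}
A presentation of the $R$-module $H'$ shows that $f^*H'$ is the quotient of a trivial bundle by a globally
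generated subsheaf. Hence $H^1(f^*H')=0$, the map $H'\to H^0(f^*H')$ is surjective, and
\begin{align*}
\Hom(f^*H',\fF)=\Ext^1(f^*H',\fF)=0\quad\text{for }\fF\in\cC.
\end{align*}
The composition $H'\to H^0(f^*H')\to H^0(\oO_{D'})$ is the identity, so both maps are bijective
and $\eE'\in\cC$. For $\fF\in\cC$ we have
\begin{align*}
\Hom(\eE',\fF)\cong\Ext^1(\oO_{D'},\fF)\cong\Hom(\oO_X(-D'),\fF)\cong\Hom(\eE,\fF),
\end{align*}
so $\eE'\cong\eE$. The action of $H'$ on $\eE'$ gives an $R$-algebra map $\phi'\colon H'\to A$.
Since $D\cap D'=\emptyset$, we obtain an isomorphism of bimodules
\begin{align*}
A\cong H^0(\eE'|_D)=H'\otimes_RH.
\end{align*}
Thus $A=\phi'(H')\,c\,\phi(H)$ for some $c\in A$. As $A/\mathrm{rad}\,A$ is commutative, $c$ is a unit.

Let $1_v\in H$ be the idempotent of the component of $D$ which meets $C_v$.
The elements $\phi(1_v)$ and $e_v$ act in the same way on the simple modules
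$\Hom(\eE,\oO_{C_w}(-1))$, so they agree modulo the radical.
Hence there is a unit $u$ with $u^{-1}\phi(1_v)u=e_v$ for all $v$. The elements
\begin{align*}
x=u^{-1}\phi(x_0)u,\qquad y=(cu)^{-1}\phi'(y_0)cu
\end{align*}
satisfy (i), and $x$ commutes with the $e_v$.

The dimension of $F$ does not change if we conjugate $x$, so we may assume $u=1$ in the proof of (ii).
From (\ref{eq:N}) we get an exact sequence
\begin{align*}
0\to\Hom(\eE,\eE\otimes\nN)\to A^{\oplus m+1}\to\Hom(\eE,\eE\otimes\lL).
\end{align*}
The image $\widetilde F$ of the last map is spanned by the $b\otimes s$ with $b\in A$ and $s\in H^0(\lL)$.
Since $H^0(\lL)\to H$ is surjective, the restriction map
$\Hom(\eE,\eE\otimes\lL)\to\End_\CC(H^0(\eE|_D))$ sends $\widetilde F$ onto $F$.
By (\ref{eq:D}) its kernel is a copy of $A$, contained in $\widetilde F$. So
\begin{align*}
\dim F=m\dim A-\dim\Hom(\eE,\eE\otimes\nN).
\end{align*}
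We have $H^0(\eE\otimes\nN)=0$, so $\Hom(\eE,\eE\otimes\nN)=H^0(\nN^\vee\otimes\nN\otimes\eE)$ by (\ref{eq:EN}).
The sheaf $\eE$ is supported on $C$, and Riemann-Roch gives
$\chi(\nN^\vee\otimes\nN\otimes\eE)=m^2\chi(\eE)=0$. Using (\ref{eq:van}) for $\gG=\nN^\vee\otimes\nN_0$, we find
\begin{align*}
\dim\Hom(\eE,\eE\otimes\nN)=h^1(\nN^\vee\otimes\nN\otimes\eE)=h^1(\nN^\vee\otimes\nN\otimes\nN).
\end{align*}
Now (ii) follows from Lemma~\ref{lem:flat}.
\end{proof}

\subsection{The center}\label{subsec:center}
We call a pair $\alpha\in\Theta$, $\gamma\in\Phi^+$ an \emph{edge} if $\alpha+\gamma$ is a root.
Then $\alpha+\gamma\in\Theta$, and the roots in the ideal $(\alpha,\gamma)$ form a system of type $A_2$
with simple roots $\alpha$ and $\gamma$. We define the ring
\begin{align*}
G=\Big\{z\in\prod_{\alpha\in\Theta}P_\alpha:
z_\alpha\equiv z_{\alpha+\gamma}\bmod(\alpha,\gamma)\text{ for every edge}\Big\}.
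\end{align*}
A collection of monic polynomials $\chi_\alpha\in P_\alpha[\lambda]$, $\alpha\in\Theta$, is called \emph{compatible} if
$\chi_\alpha$ divides $\chi_{\alpha+\gamma}$ modulo $(\alpha,\gamma)$ for every edge.

Let $e\in\{1,e_1,\dots,e_r\}$ and $b\in eB_Pe$. We write $\chi_\alpha(b)$ for the reduced
characteristic polynomial of $b$ in $eB_\alpha e$. Its degree is $|\overline\alpha|$ if $e=1$, and $\overline\alpha_v$ if $e=e_v$.
Its coefficients lie in $P_\alpha$, since $b$ is integral over $P$ and $P_\alpha$ is normal.

\begin{lem}\label{lem:center}
The polynomials $\chi_\alpha(b)$ are compatible. The center of $B_P$ is $G$.
\end{lem}
\begin{proof}
Fix an edge, and consider the resolution of (\ref{eq:local}) for $\fp=(\alpha,\gamma)$.
The curve $C_\alpha$ extends to a $\mathbb{P}^1$-bundle over $P'/(\alpha)$, and
$C_\alpha\cup C_\gamma$ extends to a flat family of conics over $P'/(\alpha+\gamma)$.
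On the first family take the line bundle $\fF$ of degree $-1$. On the second take a line bundle
$\fF'$ of degree $-1$ on $C_\alpha$ and $0$ on $C_\gamma$.
These have no cohomology on any fiber, and $\nN^\vee$ is globally generated. So
\begin{align*}
V=H^0(\nN^\vee\otimes\fF),\qquad V'=H^0(\nN^\vee\otimes\fF')
\end{align*}
are $B$-modules, which are free over the respective bases of ranks $|\overline\alpha|$ and
$|\overline{\alpha+\gamma}|$, and which commute with base change.
By their ranks, their generic fibers are the simple modules of scalar extensions of $B_\alpha$ and $B_{\alpha+\gamma}$.
Thus $\chi_\alpha(b)$ and $\chi_{\alpha+\gamma}(b)$ are the characteristic polynomials of $b$ on $Ve$ and $V'e$.
On the closed fiber, $\fF'$ surjects onto $\fF$ with kernel $\oO_{C_\gamma}(-1)$.
This gives a surjection of $B$-modules $V'/\fp V'\to V/\fp V$, and the first claim follows.

Let $z\in B_P$ be central. Its components $z_\alpha$ are integral over $P_\alpha$, so they lie in $P_\alpha$.
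We have $\chi_\alpha(z)=(\lambda-z_\alpha)^{|\overline\alpha|}$, so the first claim shows that $z\in G$.

Conversely let $z\in G$. As $B_P$ is Cohen-Macaulay of codimension one,
it suffices to show that $z\in(B_P)_\fp$ for every prime $\fp$ of height at most two.
This is clear if $\fp$ contains at most one root of $\Theta$. Otherwise $\fp$ is generated by two roots,
and we may check the claim over $P'$.
If $\Phi\cap\fp$ has type $A_1\times A_1$, then $B\otimes_SP'$ is a product of two algebras, one for each singular
point, and on each of them $z$ comes from $P'$.
If it has type $A_2$, then $P'[[w]]$ maps to the center of $B\otimes_SP'$, and has regular parameters $w_0,w_1,w_2$.
It acts on the component of the root $w_j-w_i$ through the restriction to the corresponding locus of double
points, which is the coordinate axis $w_i=w_j=0$.
The components of $z$ are functions on some of these axes, and they agree at the origin.
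So they are restrictions of one element of $P'[[w]]$.
\end{proof}

Let $\zZ$ be the center of $B$. A subset of a partially ordered set is called a
\emph{lower set} if it contains everything below any of its elements.
For a lower set $\Sigma\subset\NN^r$, let $\zZ_\Sigma\subset\zZ$ be the annihilator of
$\prod_{\beta\in\Sigma}\delta_\beta$.

\begin{prop}\label{prop:CH}
There is a $T$-basis $z_1,\dots,z_n$ of $\zZ$, with labels $\beta(i)$ among which each $\beta$ occurs $n_\beta$ times,
such that every $\zZ_\Sigma$ is spanned by the $z_i$ with $\beta(i)\in\Sigma$. Moreover
\begin{align}
\label{eq:CH1}
\zZ_\Sigma b^k&\subset\sum_{j<k}\zZ_\Sigma b^j
&&\text{if $b\in B$ and $|\beta|\le k$ on $\Sigma$},\\
\label{eq:CH2}
\zZ_\Sigma e_vb^k&\subset\sum_{j<k}\zZ_\Sigma e_vb^j
&&\text{if $b\in e_vBe_v$ and $\beta_v\le k$ on $\Sigma$}.
\end{align}
\end{prop}
\begin{proof}
The set $\Psi=\{\alpha\in\Theta:\overline\alpha\in\Sigma\}$ is a lower set for the usual order on roots.
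Centers and annihilators commute with flat base change. So by Lemma~\ref{lem:center},
$\zZ_\Sigma\otimes_SP$ is the ideal $G_\Psi\subset G$ of elements which vanish outside $\Psi$.
By Lemma~\ref{lem:root} in Appendix~A and faithful flatness, we have
$\zZ_\Sigma=\sum_{\beta\in\Sigma}\zZ_{\le\beta}$. By the same lemma,
$(\zZ_{\le\beta}/\zZ_{<\beta})\otimes_SP$ has a filtration whose factors are the $P_\alpha$ with $\overline\alpha=\beta$.
Thus $\zZ_{\le\beta}/\zZ_{<\beta}$ is zero or Cohen-Macaulay of codimension one over $S$, and so it is free
over $T$ of rank $n_\beta$. We lift bases of these modules to $\zZ_{\le\beta}$, and obtain the elements $z_i$.
They form a basis because $\zZ$ has rank $n$.

The inclusions can also be checked over $P$. Let $z\in G_\Psi$, and apply Lemma~\ref{lem:root} to
$h=z\lambda^k$ and $\chi_\alpha=\chi_\alpha(b)$, with $e=1$ or $e=e_v$.
We obtain $h'\in G_\Psi[\lambda]$ of degree less than $k$ such that $\chi_\alpha(b)$ divides $(h-h')_\alpha$ for all $\alpha$.
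By the Cayley-Hamilton theorem, $e\cdot(h-h')(b)$ vanishes in every $B_\alpha$, hence in $B_P$.
\end{proof}

\subsection{The basis and the upper bound}
We also write $z_i$ for the image of $z_i$ in $A$, and $Z_\Sigma$ for the image of $\zZ_\Sigma$.
Since $\zZ_\Sigma$ is an $\rR$-module, $Z_\Sigma$ is an $R$-module.
Let $A_\beta$ be the span of the elements (\ref{eq:basis}) with $\beta(i)=\beta$.

\begin{lem}\label{lem:basis}
The elements (\ref{eq:basis}) form a basis of $A$, and the $z_i$ form a basis of its center.
For every lower set $\Sigma$ we have $Z_\Sigma A=\bigoplus_{\beta\in\Sigma}A_\beta$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:xy}~(i), and (\ref{eq:CH1}) for lifts of $x$ and $y$, we have
\begin{align*}
Z_{\le\beta}A=\sum_{j,k<|\beta|}Z_{\le\beta}\,y^jx^k=A_\beta+\sum_{\beta'<\beta}Z_{\le\beta'}A.
\end{align*}
By induction $Z_\Sigma A=\sum_{\beta\in\Sigma}A_\beta$. In particular the elements (\ref{eq:basis}) span $A$,
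and their number is $\dim A$ by Lemma~\ref{lem:flat}.
The center of $A$ is dual to $A/[A,A]$, which has dimension $n$ by Lemma~\ref{lem:HH} in Appendix~B.
\end{proof}

Let $I_d^\perp$ be the orthogonal complement of $I_d$ for the pairing $\langle ab\rangle$.
Its dimension is $\wid_d(C)$.

\begin{lem}\label{lem:upper}
We have $I_d^\perp\subset\bigoplus_{\beta\le d}A_\beta$.
\end{lem}
\begin{proof}
Let $J_{v,k}$ be the space of $b\in A$ for which there are $b_0,\dots,b_{k-1}\in A$ with
\begin{align}\label{eq:J}
b\,a\,e_vx^k=\sum_{j<k}b_j\,a\,e_vx^j\quad\text{for all }a\in A.
\end{align}
By (\ref{eq:CH2}) for a lift of $e_vx$, and Lemma~\ref{lem:basis}, we have
\begin{align}\label{eq:incl}
J_{v,k}\supset\bigoplus_{\beta_v\le k}A_\beta.
\end{align}
Let $F_v$ be the span of the operators $a\mapsto bae_vx^k$. Filtering it by $k$ gives the
factors $A/J_{v,k}$. Since $F\subset\sum_vF_v$, we obtain
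\begin{align*}
\dim F\le\sum_v\sum_{k\ge0}\dim A/J_{v,k}
\le\sum_v\sum_\beta\beta_v|\beta|^2n_\beta=\sum_\beta|\beta|^3n_\beta.
\end{align*}
By Proposition~\ref{prop:xy}~(ii), all the inclusions (\ref{eq:incl}) are equalities.

The space $I_d^\perp$ is spanned by the elements $b$ defined by $\langle ba\rangle=\psi(\rho(a))$, where
$\rho\colon A\to M_{|d|}(\Lambda)$ is a representation of dimension $d$ and $\psi$ is a $\CC$-linear form on $M_{|d|}(\Lambda)$.
The Cayley-Hamilton theorem on the image of $\rho(e_v)$ gives $c_j\in\Lambda$ with
\begin{align*}
\rho(e_vx^{d_v})=\sum_{j<d_v}c_j\rho(e_vx^j).
\end{align*}
Define $b_j$ by $\langle b_ja\rangle=\psi(c_j\rho(a))$. Then
$\langle bae_vx^{d_v}a'\rangle=\sum_j\langle b_jae_vx^ja'\rangle$ for all $a,a'\in A$,
which is (\ref{eq:J}) for $k=d_v$. Hence $b\in\bigcap_vJ_{v,d_v}=\bigoplus_{\beta\le d}A_\beta$.
\end{proof}

\subsection{The moduli schemes and the lower bound}
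We set $l_i=|\beta(i)|$, and consider the polynomial functions
\begin{align*}
p_{i,j}(a)=\langle z_ia^j\rangle,\qquad j\ge1
\end{align*}
on the vector space $A$.

\begin{lem}\label{lem:p}
The $p_{i,j}$ with $j\le l_i$ are algebraically independent.
Every $p_{i,j}$ is a polynomial in the $p_{i',j'}$ with $j'\le l_{i'}\le l_i$.
\end{lem}
\begin{proof}
The differential of $p_{i,j}$ at $x$ is $\langle jz_ix^{j-1}-\rangle$.
So the first claim follows from Lemma~\ref{lem:basis}.

The $T$-module $B/[B,B]$ has rank $n$ by (\ref{eq:generic}), and its closed fiber has dimension $n$, so it is free.
Hence $\langle-\rangle$ lifts to a $T$-linear form on $B$ which kills commutators, and the $p_{i,j}$ lift to
polynomial functions on $B$. The lifted form is non-degenerate, so over $K$ it is a combination of the traces of the
blocks in (\ref{eq:generic}), with non-zero coefficients.
Therefore the forms $\langle z_i-\rangle$ with $l_i\le k$ span the same $K$-vector space as the traces of the blocks of size at most $k$.

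We claim that the $K$-algebra generated by the $p_{i,j}$ with $j\le l_i\le k$ contains
the function $\mathrm{tr}(a^j)$, for every $j$ and the trace $\mathrm{tr}$ of every block of size at most $k$.
By induction on $k$, we need only consider a block of size $k$. Its trace is a combination of the
$\langle z_i-\rangle$ with $l_i=k$ and the traces of smaller blocks. This proves the claim for $j\le k$,
and Newton's identities prove it for $j>k$.

So over $K$, the function $p_{i,j}$ is a linear combination of monomials of degree $j$ in the $p_{i',j'}$ with $j'\le l_{i'}\le l_i$.
By the first claim these monomials are linearly independent modulo the maximal ideal of $T$. They therefore span a direct summand of the free
$T$-module of forms of degree $j$ on $B$. Hence the coefficients lie in $T$, and we can specialize to $A$.
\end{proof}

Fix $k\ge0$, and set $Q=\prod_{|d|\le k}Q_d$.
The traces of the universal representations give a linear map $\Tr\colon A/[A,A]\to Q$.
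By Lemma~\ref{lem:basis} we can write
\begin{align}\label{eq:Tr}
\Tr(a)=\sum_{i=1}^n\langle z_ia\rangle\tau_i,\qquad \tau_i\in Q.
\end{align}
Let $N_d$ be the number of $\nu\in\NN^n$ with $\sum\nu_i\beta(i)=d$. It is the coefficient of $q^d$ in
$\prod_\beta(1-q^\beta)^{-n_\beta}$.

\begin{prop}\label{prop:Q}
The monomials $\tau^\nu$ with $\sum\nu_il_i\le k$ form a basis of $Q$, and $\dim Q_d=N_d$.
\end{prop}
\begin{proof}
The invariants of tuples of matrices are generated by traces of words~\cite{Pro}, and the general linear group is linearly reductive.
So $\prod_{|d|=k'}Q_d$ is generated by traces for each $k'$. The element $\Tr(1)$ separates the values of $k'$.
Hence the $\tau_i$ generate $Q$.

Consider the function $a\mapsto\det(1-\rho(a))$ on $A$, with values in $Q$, given by the universal representations.
It is a polynomial of degree at most $k$, and its Taylor series is
\begin{align}\label{eq:exp}
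\exp\Big(-\sum_{i=1}^n\tau_i\sum_{j\ge1}\frac{p_{i,j}}{j}\Big).
\end{align}
By Lemma~\ref{lem:p}, we can make the graded substitution
\begin{align*}
p_{i,j}\mapsto0\quad(j<l_i),\qquad p_{i,l_i}\mapsto\eta_i,
\end{align*}
where $\eta_i$ is a new variable of degree $l_i$.
For $j>l_i$, it sends $p_{i,j}$ to a homogeneous polynomial of degree $j$ in variables of degree at most $l_i$.
Such a polynomial lies in the ideal $(\eta_1,\dots,\eta_n)^2$.
So (\ref{eq:exp}) becomes $\exp(-\sum_i\tau_if_i(\eta))$, where $f_i\equiv\eta_i/l_i$ modulo this ideal.
The coefficient of $\eta^\nu$ in this series is a non-zero multiple of $\tau^\nu$, plus a combination of
monomials in the $\tau_i$ with fewer factors. It vanishes if $\sum\nu_il_i>k$.
By induction on the number of factors, $Q$ is spanned by the $\tau^\nu$ with $\sum\nu_il_i\le k$.
There are $\sum_{|d|\le k}N_d$ of these.

It remains to show that $\dim Q_d\ge N_d$. Let $\mathcal{Q}_d$ be the ring of invariants of the $T$-scheme of
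representations of $B$ of dimension $d$. By linear reductivity it commutes with any base change, and it is generated over $T$
by the traces of a basis of $B$. These traces are integral over $T$, since at every geometric point they are sums of $|d|$
roots of a fixed monic polynomial over $T$. So $\mathcal{Q}_d$ is a finite $T$-module with closed fiber $Q_d$.
By (\ref{eq:generic}), the algebra $B\otimes_TK$ is semisimple and has $N_d$ isomorphism classes of modules of dimension $d$.
Hence $\dim Q_d\ge\dim_K\mathcal{Q}_d\otimes_TK\ge N_d$.
\end{proof}

This proves the formula for $\cwid_d(C)$. We now show by induction on $k=|d|$ that
\begin{align}\label{eq:final}
I_d^\perp=\bigoplus_{\beta\le d}A_\beta=Z_{\le d}A.
\end{align}
The map $\Tr$ vanishes on the ideal $I=\bigcap_{|d'|\le k}I_{d'}$.
By Lemma~\ref{lem:upper}, the space $I^\perp=\sum_{|d'|\le k}I_{d'}^\perp$ is contained in $\bigoplus_{|\beta|\le k}A_\beta$.
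In view of (\ref{eq:Tr}), this gives $\tau_i=0$ for $l_i>k$.
The remaining $\tau_i$ are linearly independent by Proposition~\ref{prop:Q}.
Hence $z_i\in I^\perp$ for $l_i\le k$. As $I^\perp$ is an ideal, it contains $A_d$.

If $|d'|\le k$ and $d'\ne d$, then the projection of $I_{d'}^\perp$ to the summand $A_d$ is zero, again by Lemma~\ref{lem:upper}.
So $I_d^\perp$ projects onto $A_d$.
By induction, $A_\beta\subset I_\beta^\perp\subset I_d^\perp$ for $\beta<d$. Together with Lemma~\ref{lem:upper}, this proves (\ref{eq:final}).

Since $\dim A_\beta=|\beta|^2n_\beta$, we obtain the formula for $\wid_d(C)$.
Also $I_d=(Z_{\le d}A)^\perp$ is the annihilator of $Z_{\le d}$.
This completes the proof of Theorem~\ref{thm:basis}, and of Theorem~\ref{thm:general} in the isolated case.

\subsection{The non-isolated case}\label{subsec:non}
Let $f$ be arbitrary and $d\ne0$. For $N\ge1$, choose an arc $\mu'\equiv\mu\bmod t^N$ which does not lie in the image of any root hyperplane.
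It defines a contraction in the isolated case. We denote its contraction algebra by $A'$ and its GV invariants by $n'_\beta$.
Since $A$ and $A'$ are base changes of $B$, we have
\begin{align*}
A/t^NA=A'/t^NA',\qquad \min(n_\beta,N)=\min(n'_\beta,N).
\end{align*}

\begin{lem}\label{lem:approx}
Suppose that one of the algebras $A$, $A'$ has finite $d$-th width $w$, and that $N\ge w+|d|$.
Then all the representations of dimension $d$ of $A$ and of $A'$ factor through the common quotient $A/t^NA$.
\end{lem}
\begin{proof}
The argument is symmetric, so suppose that $\dim A/I_d=w$. Then $I_d$ is the intersection of finitely many kernels.
So $t$ is nilpotent in $A/I_d$, and $t^w\in I_d$.
Let $\rho\colon A'\to M_{|d|}(\Lambda)$ be a representation of dimension $d$, and let $\fb_j\subset\Lambda$ be the ideal generated by the entries of $\rho(t)^j$.
Modulo $\fb_N$, the map $\rho$ defines a representation of $A$. Hence
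\begin{align*}
\fb_w\subset\fb_N\subset\fb_{|d|}\fb_w.
\end{align*}
The matrix $\rho(t)$ is nilpotent of size $|d|$, so the finitely generated ideal $\fb_{|d|}$ lies in every prime ideal of $\Lambda$.
It is therefore nilpotent, and $\fb_w=0$.
\end{proof}

In the situation of the lemma, $A$ and $A'$ have the same $\wid_d$ and $\cwid_d$.
Set $w_0=\sum_{0<\beta\le d}|\beta|^2n_\beta$. If $w_0$ is finite, take $N>w_0+|d|$.
Then $n'_\beta=n_\beta$ for $\beta\le d$, so $A'$ has $d$-th width $w_0$, and the theorem for $A'$ implies the theorem for $A$.
Suppose that $w_0=\infty$ but $w=\wid_d(C)$ is finite, and take $N>w+|d|$.
Then $n'_\beta\ge N$ for some $\beta\le d$, so the $d$-th width of $A'$ is greater than $w$. This contradicts the lemma.
The proof of Theorem~\ref{thm:general} is complete. \qed

\appendix

\section{A division lemma for root systems}
We use the notation of Subsection~\ref{subsec:center}. We write $\alpha'\le\alpha$ if $\alpha-\alpha'$ is a sum of simple roots.
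For a lower set $\Psi\subset\Theta$, let $G_\Psi\subset G$ be the ideal of elements which vanish outside $\Psi$.
The proof below is a version, with polynomial coefficients, of the usual triangular reduction in equivariant cohomology.
A similar induction over lower sets of roots appears in~\cite{ABCHT}.

\begin{lem}\label{lem:root}
There are elements $\xi^\alpha\in G_{\le\alpha}$ for $\alpha\in\Theta$, with $\xi^\alpha_\alpha\ne0$, which have the following property.
Let $\Psi\subset\Theta$ be a lower set, and let $\chi_\alpha$ be compatible polynomials.
Let $h\in G[\lambda]$ be such that $\chi_\alpha$ divides $h_\alpha$ for $\alpha\notin\Psi$. Then there is an element
\begin{align*}
h'=\sum_{\alpha\in\Psi}\xi^\alpha h^\alpha,\qquad h^\alpha\in P[\lambda],\quad\deg h^\alpha<\deg\chi_\alpha,
\end{align*}
such that $\chi_\alpha$ divides $(h-h')_\alpha$ for all $\alpha\in\Theta$.

In particular $G_\Psi=\sum_{\alpha\in\Psi}P\xi^\alpha$, and $G_\Psi/G_{\Psi\setminus\{\alpha\}}\cong P_\alpha$ if $\alpha$ is maximal in $\Psi$.
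\end{lem}
\begin{proof}
We use the equivariant Schubert classes of Kostant-Kumar~\cite{KK} (see also~\cite{Bil}).
These are functions $\zeta^w\colon W\to\CC[\fh]$ for $w\in W$, with the following properties.
\begin{itemize}
\item $\zeta^w(w')=0$ unless $w'\ge w$ in the Bruhat order.
\item $\zeta^w(w)$ is the product of the $\gamma\in\Phi^+$ with $w^{-1}\gamma<0$.
\item $\zeta^w(s_\gamma w')\equiv\zeta^w(w')\bmod\gamma$ for the reflection $s_\gamma$ in any root $\gamma$.
\item $\zeta^w(w's)=\zeta^w(w')$ if $s$ is a simple reflection with $ws>w$.
\end{itemize}
Let $\theta$ be the highest root. Its stabilizer $W_\theta$ is generated by simple reflections, and $\Phi=W\theta$.
Write $\alpha=w\theta$ with $w$ of minimal length. Then $\zeta^w$ is right $W_\theta$-invariant, so we can define
\begin{align*}
\xi^\alpha_{\alpha'}=\zeta^w(w')\bmod\alpha'\qquad\text{for }\alpha'=w'\theta\in\Theta.
\end{align*}
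For an edge $\alpha',\gamma$ we have $s_\gamma\alpha'=\alpha'+\gamma$, so $\xi^\alpha\in G$.
Since $\theta$ is dominant, $w'\ge w$ implies $w'\theta\le w\theta$. Hence $\xi^\alpha\in G_{\le\alpha}$.
By minimality, $w$ preserves the sign of the roots orthogonal to $\theta$.
So for $\gamma\in\Phi^+$, we have $w^{-1}\gamma<0$ if and only if $\gamma$ has negative inner product with $\alpha$. Therefore
\begin{align}\label{eq:diag}
\xi^\alpha_\alpha=\prod_{\gamma\in\Phi^+,\ \alpha+\gamma\in\Phi}\gamma.
\end{align}
The factors are pairwise non-associate primes of $P_\alpha$, because $\gamma$ is determined as the second simple root of $\Phi\cap(\alpha,\gamma)$.

We prove the division property by induction on $|\Psi|$, the empty case being trivial.
Let $\alpha$ be maximal in $\Psi$, and let $h_0\in P_\alpha[\lambda]$ be the remainder of $h_\alpha$ on division by $\chi_\alpha$.
If $\alpha,\gamma$ is an edge, then $\alpha+\gamma\notin\Psi$.
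Modulo $(\alpha,\gamma)$, the polynomial $h_\alpha\equiv h_{\alpha+\gamma}$ is then divisible by $\chi_{\alpha+\gamma}$, hence by $\chi_\alpha$.
So $\gamma$ divides $h_0$. By (\ref{eq:diag}) we can write $h_0=\xi^\alpha_\alpha h^\alpha$, with $h^\alpha\in P[\lambda]$ of degree less than $\deg\chi_\alpha$.
Now the induction hypothesis applies to $h-\xi^\alpha h^\alpha$ and $\Psi\setminus\{\alpha\}$.

For the last assertions, take $\chi_\alpha=\lambda$ for all $\alpha$, and $h\in G_\Psi$.
\end{proof}

\section{The dimension of the center}
The following lemma is due to Karmazyn-Pan~\cite[Theorem~B]{KP} for an irreducible curve in a smooth 3-fold, and to
Bi~\cite{Bi} for any flopping contraction of a smooth 3-fold. We give a different proof, which allows $X$ to be singular.

\begin{lem}\label{lem:HH}
In the isolated case we have $\dim A/[A,A]=\sum_\beta n_\beta$.
\end{lem}
\begin{proof}
Let $\Gamma=\End(\oO_X\oplus\nN)$. Since $\oO_X\oplus\nN$ is a tilting bundle, $\Gamma/[\Gamma,\Gamma]$ is the zeroth Hochschild
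homology over $\CC$ of the category of perfect complexes on $X$.
For a quasi-compact separated scheme, this is the hypercohomology of the sheafified Hochschild complex~\cite{Kel}.
The homology sheaves of this complex are quasi-coherent, and the first two are $\oO_X$ and $\Omega_{X/\CC}$~\cite{Wei}.
As $H^i$ vanishes for $i\ge2$, we obtain an exact sequence
\begin{align*}
0\to H^1(\Omega_{X/\CC})\to\Gamma/[\Gamma,\Gamma]\to R\to0.
\end{align*}
It is split by the map $R=\End(\oO_X)\to\Gamma/[\Gamma,\Gamma]$, whose cokernel is $A/[A,A]$.
The kernel of $\Omega_{X/\CC}\to\Omega_{X/Y}$ is globally generated. Hence
\begin{align*}
A/[A,A]\cong H^1(X,\Omega_{X/Y}).
\end{align*}

Let $\vV=\widehat\Omega_{\xX/T}$ be the coherent sheaf of continuous differentials, so that $\vV|_X=\widehat\Omega_X$.
For the same reason as above, $H^1(\xX,\vV)=H^1(\Omega_{\xX/\yY})$ and $H^1(X,\vV|_X)=H^1(\Omega_{X/Y})$.
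For the contraction of a $(-1,-1)$-curve, the sheaf of relative differentials is $\oO_{\mathbb{P}^1}(-2)$.
So $H^1(\xX,\vV)$ has rank $\sum_\beta n_\beta$ over $T$.

Both $X$ and $Y$ have only isolated hypersurface singularities. Hence $\widehat\Omega_X$ and $\widehat\Omega_Y$ are locally
cokernels of injective maps $\oO\to\oO^{\oplus4}$, and are locally free away from finitely many closed points.
So they have depth at least two at these points, and they are reflexive.
The local presentations of $\widehat\Omega_X$ are the restrictions of presentations of $\vV$, so $\vV$ is flat over $T$.
A section of $\widehat\Omega_X$ is determined by its restriction to $X\setminus C$, and this restriction extends to a section of $\widehat\Omega_Y$.
Therefore every section of $\widehat\Omega_X$ is pulled back from $Y$, and so lifts to a section of $\vV$.
By the criterion in Subsection~\ref{subsec:flat}, $H^1(\xX,\vV)$ is free over $T$. The lemma follows.
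\end{proof}

\end{document}
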